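\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}

\title{\bf A short proof that circular-arc graphs are chromatic-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A circular-arc graph is the intersection graph of finitely many closed arcs of a circle. Tao recently proved that the list chromatic number of such a graph equals its chromatic number. We give a shorter, self-contained proof, which uses no interpolation, coefficient formula or Nullstellensatz. Its only algebraic ingredient is that a polynomial of low degree sums to zero over a prime field.

\vskip 4mm

\noindent {\bf Mathematics Subject Classification.} Primary: 05C15.
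\end{abstract}

\section{Introduction}

A graph is a \emph{circular-arc graph} if its vertices can be represented by nonempty closed arcs of a circle so that the edges are exactly the intersecting pairs. Colouring such a graph amounts to assigning resources to tasks that recur periodically. If some point of the circle is uncovered, then the graph is an interval graph, and the greedy algorithm colours it optimally, even from lists. In general the colouring problem is NP-hard, by a theorem of Garey, Johnson, Miller and Papadimitriou~\cite{GJMP}.

Tucker~\cite{Tucker} conjectured that the chromatic number of a circular-arc graph is at most $3/2$ times its clique number, and Karapetian~\cite{Karapetian} confirmed this. For list colouring, Erd\H{o}s, Rubin and Taylor~\cite{ERT} showed that the chromatic and list chromatic numbers agree for cycles and for complete multipartite graphs with parts of size two. Prowse and Woodall~\cite{PW} extended this to all powers of cycles, using the polynomial method of Alon and Tarsi~\cite{AT}. Tao~\cite{Tao} then settled the whole class. That proof enlarges the arcs until each colour class partitions the circle, and attaches a polynomial to the resulting graph. One coefficient of the polynomial is then computed twice by the interpolation formula of Schauz~\cite{Schauz}, which refines Alon's Combinatorial Nullstellensatz~\cite{Alon}.

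In this note we simplify both steps. We leave the arcs as they are and let each one point to the most recent arc of every other colour. We then take the colours from a prime field $\F_p$ and give each vertex one linear factor for every constraint on it, \emph{including the colours missing from its list}. The lists now affect only constant terms, so the sum of the product over all points does not depend on them. When the lists are identical, the factors at each vertex of a proper colouring are just the nonzero elements of $\F_p$. No coefficient has to be identified, and there are no denominators.

The proof is still algebraic, and it keeps Tao's central observation that, with identical lists, suitable cliques make all colourings contribute equally. Our digraph is a direct description of Tao's enlarged graph, and the factors $x_v-x_w$ below are those of~\cite{Tao}. Passing from one list assignment to another is an established device; see~\cite{KP,Schauz17}. Summation over $\F_p$ comes from Ax's proof~\cite{Ax} of the Chevalley--Warning theorem, whose connection with the coefficient formula is discussed in~\cite{Clark,Schauz}. By Wilson's theorem, the terms of our sum agree up to sign with the terms of that formula modulo $p$. Our contribution is to arrange the argument so that the formula need not be stated or proved.

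Graphs are finite, simple and nonempty, and $[k]=\{1,\dots,k\}$. Given a set $L(v)$ of positive integers for each vertex $v$, an \emph{$L$-colouring} is a proper colouring that takes the colour of each $v$ from $L(v)$. A graph is \emph{$k$-choosable} if it has an $L$-colouring whenever all lists have size $k$. The least such $k$ is denoted by $\chi_L(G)$, and clearly $\chi_L(G)\ge\chi(G)$. Digraphs have no loops, but may contain both $u\to v$ and $v\to u$. Adjacency and colouring in a digraph refer to its underlying graph. For points $s,t$ of the circle, $[s,t]$ is the closed clockwise segment from $s$ to $t$, with $[s,s]=\{s\}$. We prove the following.

\begin{theorem}[Tao~\cite{Tao}]\label{main}
If $G$ is a circular-arc graph, then $\chi_L(G)=\chi(G)$.
\end{theorem}

\section{Reduction}

We derive Theorem~\ref{main} from a statement about digraphs, which is proved in Section~\ref{sec:proof}. It is a directed form of~\cite[Theorem~2.1]{Tao}, so that more general result is reproved as well.

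\begin{theorem}\label{digraph}
Let $D$ be a digraph in which the out-neighbours of each vertex form a clique of size $k-1$. If $D$ is $k$-colourable, then it is $k$-choosable.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Theorem~\ref{digraph}]
Let $k=\chi(G)$ and let $f:V(G)\to[k]$ be a proper colouring; it uses every colour. Identify the vertices with their arcs, and let $s_v$ be the point where $v$ starts when traversed clockwise (any point, if $v$ is the whole circle). Arcs of the same colour are disjoint, so they start at different points.

Define a digraph $D$ on $V(G)$ as follows. For each vertex $v$ and each colour $i\ne f(v)$, move anticlockwise from $s_v$, with $s_v$ included, until the start of an arc $u$ of colour $i$ is first reached, and put $v\to u$. Every vertex has $k-1$ out-neighbours, and $f$ colours $D$ properly. For $f(u)\ne f(v)$ we have
\begin{equation}\label{arrow}
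 v\to u\quad\Longleftrightarrow\quad
 \text{$u$ is the only arc of colour $f(u)$ that starts in $[s_u,s_v]$.}
\end{equation}

Let $u,w$ be two out-neighbours of $v$, named so that $s_w\in[s_u,s_v]$. They have different colours and $[s_u,s_w]\subseteq[s_u,s_v]$, so $w\to u$ by~\eqref{arrow}. Hence $D$ is $k$-choosable by Theorem~\ref{digraph}.

Now let $uv$ be an edge of $G$. Of two intersecting arcs, one contains the start of the other, say $s_v\in u$. Every arc that starts in $[s_u,s_v]$ then meets $u$, so $v\to u$ by~\eqref{arrow}. Thus $G$ is a subgraph of the underlying graph of $D$, and is $k$-choosable too.
\end{proof}

\section{Proof of Theorem~\ref{digraph}}\label{sec:proof}

We need one classical fact (see~\cite{Ax}), and give its proof.

\begin{lemma}\label{sum}
If $p$ is prime and $F\in\F_p[x_1,\dots,x_n]$ has degree less than $n(p-1)$, then $\sum_{c\in\F_p^n}F(c)=0$.
\end{lemma}

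\begin{proof}
Each monomial of $F$ has some exponent $j<p-1$, and its sum over $\F_p^n$ has the factor $\sigma=\sum_{t\in\F_p}t^j$. If $j=0$, then $\sigma=p=0$. Otherwise some $g\ne0$ has $g^j\ne1$, because $t^j-1$ has at most $j$ roots. Substituting $gt$ for $t$ gives $\sigma=g^j\sigma$, so again $\sigma=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{digraph}]
Let $V=V(D)$ and $n=|V|$, and let $L$ assign a list of size $k$ to each vertex. Choose a prime $p$ larger than $k^n$ and than every listed colour, and regard the colours as elements of $\F_p$. Put
\[
 F_L(x)=\prod_{v\in V}\Bigg(\prod_{w:\,v\to w}(x_v-x_w)
        \prod_{a\in\F_p\setminus L(v)}(x_v-a)\Bigg).
\]
For $c\in\F_p^V$, we have $F_L(c)\ne0$ exactly when $c$ is an $L$-colouring of $D$. Define $F_K$ in the same way from the identical lists $K(v)=[k]$.

Each vertex supplies $(k-1)+(p-k)=p-1$ linear factors, and the lists affect only the constant terms of these factors. So $F_L-F_K$ has degree less than $n(p-1)$, and Lemma~\ref{sum} gives
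\begin{equation}\label{equal}
 \sum_{c\in\F_p^V}F_L(c)=\sum_{c\in\F_p^V}F_K(c).
\end{equation}

Let $c$ be a $K$-colouring. A vertex $v$ and its out-neighbours form a clique of size $k$, so the out-neighbours receive each colour of $[k]\setminus\{c(v)\}$ once. The factors of $F_K(c)$ supplied by $v$ are therefore $c(v)-a$ for all $a\in\F_p\setminus\{c(v)\}$, and their product is $(p-1)!$. Hence the right side of~\eqref{equal} is $N\,((p-1)!)^n$, where $N$ is the number of $K$-colourings. As $D$ is $k$-colourable, $1\le N\le k^n<p$, so this is nonzero in $\F_p$. Some term on the left side of~\eqref{equal} is then nonzero, and $D$ has an $L$-colouring.
\end{proof}

\end{document}
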